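\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Higgs}{\operatorname{Higgs}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
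\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title[A Zariski open Noether--Lefschetz theorem]{A Zariski Open Noether--Lefschetz Theorem for Spectral Surfaces and Moduli of Higgs Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on the Vafa--Witten Hitchin base the Noether--Lefschetz theorem holds for general, and not only very general, spectral surfaces. The base surface is assumed not to be defined over $\Qb$, which excludes countably many surfaces. Every spectral surface in a Zariski open set then has the Picard group of the base, and its variable cohomology has open Galois image. Over this one open set we determine the moduli spaces of Higgs sheaves for all Chern classes. For $L$-valued Higgs fields of large rank, the behavior changes at $L^2=K_X\cdot L$. The same Zariski open theorem holds for surfaces of high degree in threefolds with $K_X\cdot L^2>0$.
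\end{abstract}
\maketitle

\section{Introduction}

The Vafa--Witten invariants of Tanaka--Thomas \cite{TT} are defined by moduli spaces of $K_X$-valued Higgs sheaves on a smooth complex projective surface $X$. Su--Wang \cite{SW} study these spaces, and their analogues for an ample line bundle $L$, through the Hitchin map
\[
h:\Higgs_{r,c_1,c_2}\longrightarrow \mathbf A=\bigoplus_{i=1}^rH^0(X,L^i).
\]
Here $\Higgs_{r,c_1,c_2}$ parametrizes Gieseker semistable torsion-free pairs $(E,\theta:E\to E\otimes L)$. A point $s\in\mathbf A$ defines the spectral surface
\[
X_s=\{\lambda^r+s_1\lambda^{r-1}+\dots+s_r=0\}\subset\Tot(L),\qquad \pi_s:X_s\to X.
\]
When $X_s$ is smooth, the fiber $h^{-1}(s)$ is governed by $\Pic(X_s)$.

For $L$ very ample and $r\ge4$, Su--Wang prove that $\Pic(X_s)=\Pic(X)$ for \emph{very general} $s$. They deduce a description of $h$ over an open subset of $\mathbf A$ which depends on $c_1$ and $c_2$. Vafa--Witten theory involves all Chern classes together, so one wants to know whether a single open set works. Equivalently, can ``very general'' be replaced by ``general''?

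For surfaces of degree at least $4$ in $\mathbb P^3$ it cannot, since the Noether--Lefschetz locus is dense \cite{CHM}. We show that the Vafa--Witten Hitchin base behaves in the opposite way.

\begin{definition}
For $X_s$ smooth, the \emph{variable cohomology} $V_s\subset H^2(X_s,\Q)$ is the orthogonal complement of $\pi_s^*H^2(X,\Q)$. The \emph{Noether--Lefschetz locus} $\NL$ is the set of $s$ such that $V_s$ contains a nonzero Hodge class.

We say that $X_s$ has \emph{open Galois image} if the image of $\Gal(\bar k/k)$ in $\mathrm O(V_s\otimes\Q_\ell(1))$ is open for every prime $\ell$ and every finitely generated field $k\subset\C$ over which $\pi_s$ is defined.
\end{definition}

We always assume that $r\geq2$, that $L^r$ is very ample and that $L^{r-1}$ is globally generated. This allows every $r\ge2$ if $L$ is very ample. If $L=K_X$ is ample, it allows every $r\ge5$ by Bombieri's theorem.

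\begin{theorem}[see Section \ref{sec:main}]\label{thm:VW}
Let $X$ be a smooth projective surface with $K_X$ ample, and let $L=K_X$. Assume that $X$ cannot be defined over $\Qb$. Then there is a nonempty Zariski open set $U\subset\mathbf A$ such that, for \emph{every} $s\in U(\C)$, the surface $X_s$ is smooth and:
\begin{enumerate}
\item $\pi_s^*:\Pic(X)\to\Pic(X_s)$ is an isomorphism, and $\Br(X)\to\Br(X_s)$ is injective;
\item $X_s$ has open Galois image. In particular, the Tate conjecture for divisors on $X$ implies the same for $X_s$.
\end{enumerate}
\end{theorem}

Only countably many surfaces are excluded. The Vafa--Witten case turns out to lie exactly on the boundary of the range where such a theorem can hold.

\begin{theorem}[see Section \ref{sec:main}]\label{thm:L}
Let $L$ be an ample line bundle on a smooth projective surface $X$, and let $r\gg0$.
\begin{enumerate}
\item If $L^2<K_X\cdot L$ and $(X,L)$ cannot be defined over $\Qb$, the conclusions of Theorem \ref{thm:VW} hold.
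\item If $L^2>K_X\cdot L$, then $\NL$ is dense in $\mathbf A$ for the analytic topology.
\end{enumerate}
\end{theorem}

The method also applies to the classical Noether--Lefschetz problem. In the next theorem $\pi_s$ denotes the inclusion of a divisor.

\begin{theorem}[see Section \ref{sec:main}]\label{thm:three}
Let $X$ be a smooth projective threefold and $L$ an ample line bundle with $K_X\cdot L^2>0$. Assume that $(X,L)$ cannot be defined over $\Qb$. For $r\gg0$ there is a nonempty Zariski open set $U\subset|L^r|$ such that conclusions (1) and (2) of Theorem \ref{thm:VW} hold for every surface $X_s$ in $U$.
\end{theorem}

For example, let $X=\{x_0^6+\dots+x_4^6+t\,x_0^2x_1x_2x_3x_4=0\}\subset\mathbb P^4$ with $t$ transcendental. In each large degree, all hypersurface sections of $X$ in a Zariski open set have Picard group $\Z$ and satisfy the Tate conjecture.

Returning to Higgs sheaves on a surface, put
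\[
\beta=\frac{c_1}{r}+\frac{r-1}{2}c_1(L),\qquad
n=c_2-\frac{r-1}{2r}c_1^2+\frac{r(r^2-1)}{24}L^2.
\]
Let $\Pic^\beta_X$ parametrize the line bundles with rational first Chern class $\beta$. Let $\mathcal Y_U\to U$ be the family of spectral surfaces.

\begin{theorem}[see Section \ref{sec:moduli}]\label{thm:moduli}
Let $L$ be very ample. In the situation of Theorem \ref{thm:VW} or Theorem \ref{thm:L}(1), we have, for all $(c_1,c_2)$ and with the same $U$,
\[
h^{-1}(U)\cong\Pic_X^\beta\times\Hilb^n(\mathcal Y_U/U).
\]
The right side is empty unless $\beta$ is the class of a line bundle and $n\in\Z_{\ge0}$.

In the situation of Theorem \ref{thm:L}(2), the Hitchin images of the non-dominant irreducible components of the spaces $\Higgs_{r,c_1,c_2}$ have dense union in $\mathbf A$.
\end{theorem}

We are not able to remove the hypothesis on the field of definition. Over $\Qb$ the question becomes an instance of the Zilber--Pink conjecture of \cite{BKU} for isolated points. We prove that these points are at least very sparse. Let $\NL(m)$ be the closed algebraic set of those $s$ for which $V_s$ contains an integral Hodge class $\gamma$ with $0<|\gamma^2|\le m$.

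\begin{theorem}[see Proposition \ref{prop:count}]\label{thm:all}
In Theorem \ref{thm:VW}, \ref{thm:L}(1) or \ref{thm:three}, drop the hypothesis on the field of definition. There is still a nonempty Zariski open set $U$ such that the periods of $V_s$ are locally constant on each irreducible component of $\NL(m)$ meeting $U$. For every compact $\Omega\subset U$ and every $\epsilon>0$, only $O(m^\epsilon)$ of these components meet $\Omega$.
\end{theorem}

We next compare these results with earlier work. Noether--Lefschetz theorems for very general members of big linear systems are due to Ravindra--Srinivas \cite{RS} and, for spectral surfaces, to Su--Wang \cite{SW}. Specialization theorems, such as that of Maulik--Poonen \cite{MP}, produce algebraic points where the Picard number does not jump, but not a Zariski open set of them. Cadoret--Tamagawa \cite{CT} prove a uniform open image theorem for points of bounded degree on a curve. Density of the Noether--Lefschetz locus goes back to Ciliberto--Harris--Miranda and Green \cite{CHM}. Voisin \cite{Voi} treated uniruled and Calabi--Yau threefolds.

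Our main tool is the Ax--Schanuel theorem of Bakker--Tsimerman \cite{BT}. Its use to control atypical loci of positive dimension is due to Baldi--Klingler--Ullmo \cite{BKU}, who applied it to the exceptional Noether--Lefschetz components of $\mathbb P^3$ in \cite{BKU2}. Proposition \ref{prop:ZP} is a form of their geometric Zilber--Pink theorem. Proposition \ref{prop:dense} is a case of the results of Khelifa--Urbanik \cite{KU} and Eterovi\'c--Scanlon \cite{ES}. We include proofs of the forms we need. Trading a transcendental parameter for an extra dimension is also a known device in unlikely intersections; see \cite{BD,PS}.

What is new here is the geometry that makes these tools control \emph{every} member of an open set. The trace-free Vafa--Witten base has dimension exactly $h^{2,0}(V_s)$, and scaling the Higgs field does not change $X_s$. So there is one parameter too few to make a class algebraic. On the other hand, the tautological $2$-form on $X_s$ detects every deformation of $X$. After spreading $X$ out over $\Qb$, each exceptional $s$ therefore sweeps out an atypical subvariety on which the periods vary.

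The paper is arranged as follows. Section 2 computes the monodromy and the derivative of the period map. Section 3 contains the Hodge theory. Section 4 proves the Noether--Lefschetz theorems, and Section 5 applies them to Higgs sheaves.

\section{Monodromy and Periods of Spectral Surfaces}

Write $K=K_X$. We treat two cases together.
\begin{itemize}
\item[(I)] $\dim X=2$, and $S\subset\mathbf A_0=\bigoplus_{i=2}^rH^0(L^i)$ parametrizes the smooth trace-free spectral surfaces.
\item[(II)] $\dim X=3$, and $S\subset|L^r|$ parametrizes the smooth divisors.
\end{itemize}
In case (I), translating $\lambda$ identifies $\mathbf A$ with $\mathbf A_0\times H^0(L)$, and the family over $\mathbf A$ is pulled back from $\mathbf A_0$. So it suffices to work over $S$. In both cases the spaces $V_s$ form a polarized integral variation of Hodge structure. We put $N=\dim V_s^{2,0}$.

\subsection{Lefschetz Properties}

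\begin{lemma}\label{lem:lef}
\begin{enumerate}
\item If $s\notin\NL$, then $\Pic(X)\to\Pic(X_s)$ is bijective and $\Br(X)\to\Br(X_s)$ is injective.
\item If $N>0$, the monodromy group is Zariski dense in $\mathrm O(V_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (II) is classical, and we adapt the usual proof to case (I). Let $Y$ be the projective completion of $\Tot(L)$. The polynomials $\sum_{i=0}^rs_i\lambda^{r-i}$ define a morphism from $Y$ onto a projective threefold $Z$. It contracts the divisor at infinity to a point $o$. By our assumptions on $L^r$ and $L^{r-1}$, it identifies $\Tot(L)$ with $Z\setminus\{o\}$. The spectral surfaces are the hyperplane sections that miss $o$.

(1) Lefschetz duality gives $H^i(\Tot(L),X_s;\Z)\cong H_{6-i}(Z\setminus X_s,o;\Z)$. The affine variety $Z\setminus X_s$ has the homotopy type of a CW complex of dimension at most $3$. Hence this group is zero for $i\le2$ and torsion-free for $i=3$.

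It follows that $\pi_s^*$ is bijective on $H^1(-,\Z)$, and so on $\Pic^0$. It is injective with torsion-free cokernel on $H^2(-,\Z)$, and injective on $H^2(-,\Z/m)$. If $s\notin\NL$, every integral Hodge class on $X_s$ comes from $X$ rationally, hence integrally. This proves the statement on Picard groups. The Kummer sequence then gives the statement on Brauer groups.

(2) The total family is compactified by a projective bundle over $Y$. By the global invariant cycle theorem, $V_s$ has no nonzero monodromy invariants.

The discriminant in $\mathbf A$ is an open part of the dual variety of $Z$, so it is irreducible. It is a hypersurface because the monodromy is nontrivial, and its general member has a single node. The monodromy is therefore generated by reflections in a single orbit of vanishing cycles. These span $V_s$, as there are no invariants.

By Deligne \cite[\S4.4]{Del}, such a group is finite or Zariski dense in $\mathrm O(V_s)$. If it were finite, the Hodge structure would be locally constant and preserved by the reflections. All vanishing cycles would then have type $(1,1)$, which forces $N=0$.
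\end{proof}

\begin{lemma}\label{lem:num}
In case (I) with $L=K$ we have $\dim S=N\ge2$. For general $L$, as $r\to\infty$, we have $N\to\infty$ and
\[
\dim S-N=\begin{cases}
\frac12(r^2-1)(L^2-K\cdot L)+O(1)&\text{in case (I)},\\[2pt]
-\frac12r^2\,K\cdot L^2+O(r)&\text{in case (II)}.
\end{cases}
\]
\end{lemma}

\begin{proof}
In case (I), $\pi_{s*}\cO_{X_s}=\bigoplus_{i=0}^{r-1}L^{-i}$. Hence
\[
N=\sum_{i=1}^{r-1}h^0(K\otimes L^i),\qquad \dim S=\sum_{i=1}^{r-1}h^0(L^{i+1}).
\]
For $L=K$ the two sums agree, and $N\ge h^0(K^2)=K\cdot K+\chi(\cO_X)\ge2$. In general, use Serre vanishing and
\[
\chi(L^{i+1})-\chi(K\otimes L^i)=\tfrac12(2i+1)(L^2-K\cdot L).
\]
In case (II), adjunction and Kodaira vanishing give $N=h^0(K\otimes L^r)-h^0(K)$, and we apply Riemann--Roch.
\end{proof}

\subsection{Infinitesimal Properties}

Let $0\to\cO_X\to\cD\to T_X\to0$ be the Atiyah extension of $L$. A first order deformation $t$ of $(X,L,s)$ has Kodaira--Spencer classes $\kappa(t)\in H^1(X,\cD)$ and $\xi(t)\in H^1(X_s,T_{X_s})$. The derivative of the period map of $V_s$ along $t$ is
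\[
V_s^{2,0}\longrightarrow V_s^{1,1}\subset H^1(X_s,\Omega^1_{X_s}),\qquad\omega\longmapsto\xi(t)\ip\omega.
\]
We call $t$ \emph{period-trivial} if this map is zero.

\begin{lemma}\label{lem:taut}
In case (I) with $L=K$, a period-trivial deformation induces the zero class in $H^1(X,T_X)$. This holds for all $r\ge2$ and all $s\in S$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_s$, and let $v\in H^1(T_X)$ be the induced class. Since $\pi$ deforms, $d\pi(\xi(t))=\pi^*v$.

The tautological section $\lambda\in H^0(\pi^*K)$ defines a $2$-form $\omega$ on $X_s$. Its trace is $-s_1=0$, so $\omega\in V_s^{2,0}$. Identify $T_X\otimes K$ with $\Omega^1_X$, and let $j:\pi^*\Omega_X^1\to\Omega^1_{X_s}$ be the natural injection. Then
\[
0=\xi(t)\ip\omega=j(\lambda\cdot\pi^*v).
\]
The cokernel of $j$ is $\pi^*K^{-1}|_{D}$, where $D\in|\pi^*K^{r-1}|$ is the ramification divisor. It has no sections, because $H^0(\pi^*K^{-1})=H^1(\pi^*K^{-r})=0$ by Kodaira vanishing. So $j$ is injective on $H^1$, and $\lambda\cdot\pi^*v=0$. In the decomposition
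\[
H^1(X_s,\pi^*\Omega_X^1)=\bigoplus_{i=0}^{r-1}H^1(X,\Omega^1_X\otimes K^{-i})\,\lambda^i,
\]
the class $\lambda\cdot\pi^*v$ is $v$, placed in the summand $i=1$. Hence $v=0$.
\end{proof}

For general $L$ we use a duality argument of the kind introduced by Green \cite{Gr}. Put $c=\sum_{k\ge0}h^0(\cD\otimes L^{-k})$. This number is finite and independent of $r$.

\begin{lemma}\label{lem:torelli}
In both cases, for $r\gg0$ there is a point $s\in S$ with the following properties.
\begin{enumerate}
\item Every period-trivial deformation $t$ has $\kappa(t)=0$.
\item The period-trivial vectors in $T_sS$ form a space of dimension at most $c$. If $X\not\cong\mathbb P^2$, it is the tangent space to the orbit of $\Aut(X,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in H^0(L^r)$ have smooth divisor $C$, and put $\cT=T_X(-\log C)$. Differentiating $f$ gives an exact sequence
\begin{equation}\label{eq:log}
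0\to\cT\to\cD\to L^r\to0,\qquad \det\cT^\vee=K\otimes L^r.
\end{equation}
We write $\partial$ for connecting maps, and omit tensor signs between line bundles.

\emph{Case (I).} Take $X_s=\{\lambda^r+f=0\}$. A deformation $t$ consists of a deformation of $(X,L,f)$ together with coefficients $a_j\in H^0(L^j)$ for $2\le j<r$. The first has a class $\zeta_r\in H^1(\cT)$ lifting $\kappa(t)$. For $j<r$ put $\zeta_j=\partial a_j\in H^1(\cT\otimes L^{j-r})$.

Sections of $\cD$ are $\mathbb G_m$-invariant vector fields on $\Tot(L)$. Choose local sections $D_\alpha$ of $\cD\otimes L^{j-r}$ with $D_\alpha(f)=a_j$. Along $X_s$, the vector field $\lambda^{r-j}D_\alpha$ sends $\lambda^r+f$ to $a_j\lambda^{r-j}$. Therefore, up to signs,
\[
\xi(t)=\sum_{j=2}^r\lambda^{r-j}\zeta_j.
\]

For $\eta\in H^0(KL^{r-1})$, the form $\eta\lambda^{1-r}$ lies in $V_s^{2,0}$. By \cite[Lemma 3.16]{EV},
\[
\pi_{s*}\Omega^1_{X_s}=\Omega_X^1\oplus\bigoplus_{k=1}^{r-1}\Omega^1_X(\log C)\otimes L^{-k}.
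\]
The contraction of $\lambda^{r-j}\zeta_j$ with $\eta\lambda^{1-r}$ is $\eta\zeta_j$, in the summand $k=r+1-j$. These summands are distinct. So if $t$ is period-trivial, then $\eta\zeta_j=0$ for all $\eta$ and $j$.

The Serre dual of $H^1(\cT\otimes L^{j-r})$ is $H^1(\cT\otimes K^2L^{2r-j})$. For $r\gg0$ and all $j\le r$, both maps
\[
H^0(KL^{r-1})\otimes H^0(KL^{2r+1-j})\to H^0(K^2L^{3r-j})\xrightarrow{\ \partial\ }H^1(\cT\otimes K^2L^{2r-j})
\]
are surjective. For the first, see \cite[Example 1.2.22]{Laz}. For the second, apply Serre vanishing to $\cD\otimes K^2$. Since
\[
\langle\zeta_j,\partial(\eta\eta')\rangle=\langle\eta\zeta_j,\partial\eta'\rangle=0,
\]
all the $\zeta_j$ vanish. This proves (1).

By \eqref{eq:log}, it also shows that the period-trivial vectors in $T_sS$ come from $\bigoplus_jH^0(\cD\otimes L^{j-r})$. If $X\not\cong\mathbb P^2$, then $H^0(T_X\otimes L^{-k})=0$ for $k\geq1$ by Wahl's theorem \cite{Wahl}. Only the Lie algebra $H^0(\cD)$ of $\Aut(X,L)$ then remains. This proves (2).

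\emph{Case (II).} Take $X_s=C$. A period-trivial $t$ has a class $\zeta\in H^1(\cT)$ lifting $\kappa(t)$. By \eqref{eq:log}, both assertions follow once we show that $\zeta=0$.

For $\eta\in H^0(KL^r)$, the residue $\operatorname{Res}\eta$ lies in $V_s^{2,0}$. The class
\[
\eta\zeta\in H^1(\cT\otimes KL^r)=H^1(\Omega_X^2(\log C))
\]
has residue $\pm\xi(t)\ip\operatorname{Res}\eta=0$. So it comes from $H^1(\Omega_X^2)$.

Now use \eqref{eq:log} together with $0\to\Lambda^2\cT\to\Lambda^2\cD\to\cT\otimes L^r\to0$. For $\eta'\in H^0(KL^{2r})$, the class $\partial\partial\eta'\in H^2(\Lambda^2\cT\otimes K)$ maps to zero in $H^2(\Lambda^2\cD\otimes K)$. It therefore maps to zero in $H^2(\Lambda^2T_X\otimes K)=H^1(\Omega_X^2)^\vee$. Hence
\[
\langle\zeta,\partial\partial(\eta\eta')\rangle=\langle\eta\zeta,\partial\partial\eta'\rangle=0.
\]
For $r\gg0$ the products $\eta\eta'$ span $H^0(K^2L^{3r})$. By Serre vanishing, $\partial\partial$ maps this space onto $H^2(\Lambda^2\cT\otimes K^2L^r)=H^1(\cT)^\vee$. Thus $\zeta=0$.
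\end{proof}

\section{Subvarieties with Small Monodromy}\label{sec:hodge}

In this section $S$ is any smooth irreducible complex quasi-projective variety. It carries a polarized integral variation of Hodge structure of weight two, with fiber $V$ and $\dim V^{2,0}=N\ge2$. \emph{We assume that the Zariski closure of the monodromy group contains $\SO(V)$.} The polarization is then indefinite. So $V^{1,1}\ne0$, $\dim V\ge5$, and $\fg=\mathfrak{so}(V_\C)$ is simple.

Let $\check D$ be the variety of isotropic $N$-planes in $V_\C$. We write $\varphi$ for any local period map with values in $\check D$, and $\delta$ for the generic rank of $d\varphi$. For a non-isotropic $\gamma\in V_\C$, the subvariety
\[
W_\gamma=\{F\in\check D: F\perp\gamma\}
\]
has pure codimension $N$.

For an irreducible closed subvariety $R\subset S$, let $\delta_R$ be the generic rank of $d\varphi$ on $R$. Let $M_R$ be the identity component of the Zariski closure of the monodromy over the smooth locus $R^{\rm sm}$. We use the following known results.

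\begin{itemize}
\item[(F1)] (Deligne, Andr\'e \cite{An}.) The group $M_R$ is semisimple and normal in the generic Mumford--Tate group of $R$. In particular, its Lie algebra is a sub-Hodge structure of $\mathfrak{so}(V)$ along $R^{\rm sm}$. Locally, $\varphi$ maps $R^{\rm sm}$ into one orbit of $M_R(\C)$.
\item[(F2)] (Cattani--Deligne--Kaplan \cite{CDK}.) The points that are not Hodge generic form a countable union of proper closed algebraic subvarieties. Each $\NL(m)$ is closed and algebraic.
\item[(F3)] (Bakker--Klingler--Tsimerman \cite{BKT}.) In the o-minimal structure $\mathbb R_{\rm an,exp}$, the variety $S$ has a finite cover by definable simply connected open sets on which $\varphi$ is definable.
\item[(F4)] (Ax--Schanuel \cite[Theorem 1.1]{BT}.) Let $W\subset\check D$ be a closed algebraic subset. Let $\Sigma$ be an irreducible component of $\varphi^{-1}(W)$ with $\codim_S\Sigma<\codim_{\check D}W$. Then $\Sigma$ lies in a proper weak Mumford--Tate subvariety.
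\end{itemize}

In (F4), the Zariski closure $R$ of $\Sigma$ satisfies $M_R\neq\SO(V)$. Indeed, the periods on the universal cover of $R^{\rm sm}$ have a proper Zariski closure in $\check D$, and $M_R$ preserves it.

\subsection{A Uniform Open Set}

\begin{lemma}\label{lem:orbit}
If $M_R\ne\SO(V)$ and $x\in R^{\rm sm}$, then the orbit $M_R(\C)\varphi(x)$ has codimension at least $N$ in $\check D$.
\end{lemma}

\begin{proof}
Let $\fg=\bigoplus_{i=-2}^2\fg^i$ be the Hodge grading at $x$, and let $\fm$ be the complex Lie algebra of $M_R$. The Killing form gives a decomposition of Hodge structures $\fg=\fm\oplus\fn$ with $[\fm,\fn]\subset\fn$. By Hodge symmetry, the codimension of the orbit is $\dim\fn^1+\dim\fn^2$.

Put $P=V^{2,0}$ and $Q=V^{1,1}$. Then $\fg^1=P\otimes Q$ and $\fg^2=\Lambda^2P$, with bracket
\[
[p\otimes q,p'\otimes q']=\pm(q,q')\,p\wedge p'.
\]
The subalgebra generated by $\fg^{1}$ and $\fg^{-1}$ contains $\fg^{\pm2}$ and is normalized by $\fg^0$. It is an ideal, so it equals $\fg$. Hence there is a nonzero $u=\sum p_i\otimes q_i\in\fn^1$.

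Choose $q\in Q$ with $p=\sum(q_i,q)p_i\ne0$. Then $[u,P\otimes q]=p\wedge P$ has dimension $N-1$. Since $[u,u]=0$, we obtain
\[
N-1\le\dim[u,\fm^1]+\dim[u,\fn^1]\le\dim\fn^2+\dim\fn^1-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generic}
Let $x$ be a Hodge generic point at which $d\varphi$ has rank $\delta$. For any closed algebraic $W\subset\check D$, each component $\Sigma$ of $\varphi^{-1}(W)$ through $x$ has codimension at least $\min(\delta,\codim W)$.
\end{lemma}

\begin{proof}
Suppose not, and let $R$ be the Zariski closure of $\Sigma$. By (F4), $M_R\ne\SO(V)$. Since $x\in R$, the generic Mumford--Tate group of $R$ is that of $S$, so it contains $\SO(V)$. By (F1) and simplicity, $M_R$ is trivial. Then $\varphi$ is constant on $\Sigma$, which gives $\codim\Sigma\ge\delta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ZP}
There is a dense Zariski open set $U\subset S$, on which $d\varphi$ has rank $\delta$, with the following property. If $R$ meets $U$ and $\delta_R>\max(0,\delta-N)$, then $M_R=\SO(V)$.
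\end{proposition}

\begin{proof}
Shrink $S$ so that $d\varphi$ has constant rank. Let $\mathcal W$ be the family of closures of those orbits of connected semisimple subgroups of $\SO(V_\C)$ which have codimension at least $N$ in $\check D$. There are finitely many conjugacy classes of such subgroups, so $\mathcal W$ is a semialgebraic family. It is stable under monodromy. Put
\[
E=\{x\in S:\ \dim_x\varphi^{-1}(W)>\dim S-\min(\delta,N)\text{ for some }W\in\mathcal W\}.
\]
By (F3), $E$ is definable. It is therefore a finite union of connected real analytic cells \cite{DM}.

By Lemma \ref{lem:generic} and (F2), $E$ is covered by countably many proper closed subvarieties. For each cell, Baire's theorem shows that one of these subvarieties contains an open part of the cell. It then contains the whole cell. So the Zariski closure of $E$ is a proper subset, and we let $U$ be its complement.

Suppose that $R$ meets $U$, that $\delta_R>\max(0,\delta-N)$, and that $M_R\ne\SO(V)$. Choose a general $x\in R\cap U$. By Lemma \ref{lem:orbit}, the closure $W$ of $M_R(\C)\varphi(x)$ belongs to $\mathcal W$. By (F1), it contains the image of the germ $(R,x)$. As $\varphi$ has constant rank,
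\[
\dim_x\varphi^{-1}(W)\ge\delta_R+\dim S-\delta>\dim S-\min(\delta,N).
\]
Thus $x\in E$, a contradiction.
\end{proof}

\subsection{Density and Sparsity}

\begin{proposition}\label{prop:dense}
If $\delta\ge N$, then $\NL$ is analytically dense in $S$.
\end{proposition}

\begin{proof}
The points $x$ of Lemma \ref{lem:generic} are dense. Fix one, and choose a nonzero real $\gamma\in V_x^{1,1}$. The germ $\varphi^{-1}(W_\gamma)$ is defined by the $N$ holomorphic functions $(\gamma,\omega_i)$, where the $\omega_i$ form a local frame of $V^{2,0}$.

By that lemma, the germ has codimension $N$. So these functions have an isolated zero at $x$ on some $N$-dimensional slice. An isolated zero of a holomorphic map between manifolds of equal dimension has positive degree, and so persists under small perturbations. Hence every rational $\gamma'$ close to $\gamma$ is orthogonal to $V^{2,0}$ at some point close to $x$. It is a Hodge class there.
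\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $\delta<N$, and let $U$ be as in Proposition \ref{prop:ZP}. Every irreducible component $R$ of $\NL(m)$ that meets $U$ has $\delta_R=0$. For $\Omega\subset U$ compact and $\epsilon>0$, the number of components meeting $\Omega$ is $O(m^\epsilon)$.
\end{proposition}

\begin{proof}
The Hodge classes at a very general point of $R$ form a nonzero definite lattice, stable under the monodromy of $R^{\rm sm}$. So $M_R\ne\SO(V)$, and Proposition \ref{prop:ZP} gives $\delta_R=0$.

Cover $\Omega$ by finitely many small subanalytic open sets $\Delta\Subset U$, on each of which $\varphi$ is a submersion with connected fibers onto a complex manifold $\varphi(\Delta)$. The set $\NL(m)\cap\Delta$ is a union of fibers. By the first part, each local branch of it is a single fiber. It therefore suffices to bound the number of points of $\varphi(\NL(m)\cap\Delta)$.

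Consider the definable set
\[
I=\{(\gamma,F)\in V_{\mathbb R}\times\varphi(\Delta):\ (\gamma,\gamma)\ne0,\ F\perp\gamma\}.
\]
On $\Delta$ the Hodge norms are comparable with a fixed norm. So each point to be counted comes from a pair in $I$ with $\gamma$ integral of height $O(\sqrt m)$.

We apply the semi-rational Pila--Wilkie theorem \cite[Corollary 7.2]{HP}. Either the number of such $F$ is $O(m^\epsilon)$, or there is a continuous path $(\gamma(t),F(t))$ in $I$ with $\gamma(t)$ semialgebraic and $F(t)$ nonconstant.

In the second case, $\gamma(t)$ lies on a complex algebraic set $\Gamma$ of dimension at most one. Let $W$ be the closure of the union of the $W_\gamma$ with $\gamma\in\Gamma$ non-isotropic. Then $\codim W\ge N-1\ge\delta$. The set $W\cap\varphi(\Delta)$ has a component of positive dimension, whose preimage $\Sigma$ has codimension less than $\delta$. By (F4), the Zariski closure $R'$ of $\Sigma$ has $M_{R'}\ne\SO(V)$. But $R'$ meets $U$ and $\delta_{R'}>0$. This contradicts Proposition \ref{prop:ZP}.
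\end{proof}

\section{Picard Groups on a Zariski Open Set}\label{sec:main}

\subsection{Spreading Out}

We return to cases (I) and (II), with $N\ge2$. Choose a smooth irreducible affine variety $B$ over $\Qb$ and a smooth projective polarized family over $B$, such that $(X,L)$ is the fiber at a point $b_0\in B(\C)$ lying over the generic point. When $L=K$, we polarize the family by its relative canonical bundle.

Shrinking $B$ over $\Qb$ never removes $b_0$. So we may assume that our positivity assumptions hold on all fibers. We may also assume that the direct images of $L,\dots,L^r$, $\cD$ and $T_X$, including the higher ones, are locally free and commute with base change.

The parameter spaces $S$ then form a smooth morphism $p:\cS\to B$ of irreducible varieties over $\Qb$. By Lemma \ref{lem:lef}(2), Section \ref{sec:hodge} applies to the variable cohomology over $\cS_\C$. Let $\delta$ be the generic rank of $d\varphi$ on $\cS_\C$, and let $\delta_v$ be the maximal rank of its restriction to $\ker dp$.

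\begin{theorem}\label{thm:criterion}
If $\delta_v<\min(\delta,N)$, then there is a nonempty Zariski open subset of $S=p^{-1}(b_0)$ on which conclusions (1) and (2) of Theorem \ref{thm:VW} hold.
\end{theorem}

\begin{proof}
For $x\in\cS(\C)$, let $R_x$ be the smallest closed subvariety defined over $\Qb$ that contains $x$. Let $J$ be the set of points $x$ lying over the generic point of $B$ such that $M_{R_x}\ne\SO(V)$.

\medskip\noindent\textbf{Step 1: $J$ is not Zariski dense in $\cS_\C$.}
Let $U'\subset\cS_\C$ be given by Proposition \ref{prop:ZP}, and let $x\in U'$ lie over the generic point of $B$. Then $R_x\to B$ is dominant, and $x$ lies over the generic point of $R_x$. By generic smoothness, $R_x$ is smooth at $x$ and
\[
T_x\cS=T_xR_x+\ker dp_x.
\]
Applying $d\varphi_x$ gives $\delta_{R_x}\ge\delta-\delta_v>\max(0,\delta-N)$. Hence $M_{R_x}=\SO(V)$. This shows that $J\cap U'=\varnothing$.

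\medskip\noindent\textbf{Step 2: restriction to the fiber over $b_0$.}
If $x\in J$, then every complex point over the generic point of $R_x$ lies in $J$. Such points are dense in $R_x$. So the Zariski closure $\overline J$ is the closure of a union of subvarieties defined over $\Qb$, and is itself defined over $\Qb$.

By Step 1 its complement is nonempty. The complement dominates $B$, so it meets $p^{-1}(b_0)$. We put $U=p^{-1}(b_0)\setminus\overline J$.

\medskip\noindent\textbf{Step 3: Galois images and Picard groups.}
Let $x=(b_0,s)\in U$, and let $k$ be a finitely generated field of definition of $\pi_s$. Enlarging $k$ only decreases the Galois image. So we may assume that $x$ is rational over $k'=k\Qb$, and that our model becomes the fiber at $x$ over $k'$.

The group $\Gal(\bar k/k')$ acts on $V_s\otimes\Q_\ell(1)$ through $\pi_1^{\text{\'et}}(R_x^{\rm sm})$. Its image in this fundamental group is open, because $k'$ is finitely generated over $\Qb(R_x)$. The Galois image thus contains a finite index subgroup of the topological monodromy group of $R_x^{\rm sm}$.

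Since $M_{R_x}=\SO(V)$, the Lie algebra of the Galois image is a nonzero ideal of $\mathfrak{so}(V_s\otimes\Q_\ell)$. It is therefore the whole algebra, and the image is open.

In particular, no nonzero vector of $V_s\otimes\Q_\ell(1)$ has a finite Galois orbit. So all Tate classes in $H^2(X_s,\Q_\ell(1))$ come from Tate classes on $X$, which proves (2). Divisor classes have finite orbits, so $s\notin\NL$ by the Lefschetz $(1,1)$-theorem. Now Lemma \ref{lem:lef}(1) gives (1).
\end{proof}

The hypothesis on the field of definition enters through the next lemma.

\begin{lemma}\label{lem:KS}
If $(X,L)$ cannot be defined over $\Qb$, then the Kodaira--Spencer map $T_bB\to H^1(X_b,\cD)$ is nonzero at $b_0$ and at a general $b$. If $X$ cannot be defined over $\Qb$, the same holds for $T_bB\to H^1(X_b,T_{X_b})$.
\end{lemma}

\begin{proof}
These are maps of vector bundles over $\Qb$. If one of them vanishes at $b_0$, it vanishes identically. Vector fields on $B$ then lift locally, and their flows trivialize the corresponding family locally in the analytic topology. As $B(\C)$ is connected, the fiber over $b_0$ is isomorphic to the fiber over a $\Qb$-point.
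\end{proof}

\subsection{The Vafa--Witten Case}

\begin{proof}[Proof of Theorem \ref{thm:VW}]
By Lemma \ref{lem:num}, the fibers of $p$ have dimension $N\ge2$. The action $s_i\mapsto t^is_i$ of $\mathbb G_m$ has one-dimensional orbits in these fibers, and it preserves $X_s\to X$ up to isomorphism. Hence $\delta_v\le N-1$.

Suppose that $\delta_v=\delta$. At a general point $x$ over $b\in B$, the map $\ker d\varphi_x\to T_bB$ is then surjective. By Lemma \ref{lem:taut}, its image is killed by $T_bB\to H^1(X_b,T_{X_b})$. This contradicts Lemma \ref{lem:KS}. So $\delta_v<\delta$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Other Line Bundles, and Threefolds}

\begin{proof}[Proof of Theorems \ref{thm:L}(1) and \ref{thm:three}]
For $r\gg0$, Lemma \ref{lem:num} gives $\delta_v\le\dim S<N$. The numerical hypothesis excludes $X\cong\mathbb P^2$. Take $x=(b_0,s)$ with $s$ as in Lemma \ref{lem:torelli}.

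At $x$, the space $\ker d\varphi\cap\ker dp$ equals the tangent space to the orbit of $\Aut(X,L)$. At nearby points it contains the tangent space to the corresponding orbit. The dimension of that tangent space is lower semicontinuous, since $h^0(\cD)$ is constant on $B$. Hence the vertical rank at $x$ is the maximal one, namely $\delta_v$.

By Lemmas \ref{lem:torelli}(1) and \ref{lem:KS}, $\ker d\varphi_x$ does not surject onto $T_{b_0}B$. So the rank of $d\varphi_x$ exceeds $\delta_v$. Thus $\delta>\delta_v$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}(2)]
By Lemma \ref{lem:torelli}(2), the period map on $S$ has generic rank at least $\dim S-c$. By Lemma \ref{lem:num}, this is at least $N$ for $r\gg0$. Now apply Lemma \ref{lem:lef}(2) and Proposition \ref{prop:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In each of the three cases we showed that the period map on $S$ has rank less than $N$. That part of the argument did not use the field of definition. Apply Lemma \ref{lem:lef}(2) and Proposition \ref{prop:count}.
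\end{proof}

\begin{remark}
The set $U$ cannot be the whole smooth locus. Let $L$ be very ample on the surface $X$, and let $\theta$ be a general $r\times r$ matrix of sections of $L$. Matrices of corank at least two have codimension four, so the spectral surface of $\theta$ is smooth by Bertini's theorem. Its spectral line bundle has direct image $\cO_X^{\oplus r}$. This is not a twist of $\pi_{s*}\cO_{X_s}$, so the line bundle does not come from $X$.
\end{remark}

\section{Hitchin Fibers for All Chern Classes}\label{sec:moduli}

Let $X$ be a surface and $L$ a very ample line bundle. We recall the relative spectral correspondence from \cite[\S\S3.2--3.3]{SW}. Over an open set $U\subset\mathbf A$ of smooth spectral surfaces, the map
\[
(\mathcal M,Z)\longmapsto\pi_{s*}(\mathcal M\otimes I_Z)
\]
identifies $h^{-1}(U)$ with a union of connected components of
\[
\bigsqcup_{d\ge0}\Pic_{\mathcal Y_U/U}\times_U\Hilb^d(\mathcal Y_U/U).
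\]
If $\mathcal M=\pi_s^*\mathcal N$, the direct image has Chern classes $(c_1,c_2)$ exactly when $c_1(\mathcal N)=\beta$ and $Z$ has length $n$.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $U$ be given by Theorem \ref{thm:VW} or Theorem \ref{thm:L}(1). The morphism
\[
\Pic_X\times U\longrightarrow\Pic_{\mathcal Y_U/U}
\]
is a bijective homomorphism of smooth group schemes on every closed fiber. So it is an isomorphism on these fibers. Its source is flat over $U$, so it is an isomorphism by the fiberwise criterion. The spectral correspondence now gives the first assertion.

In the situation of Theorem \ref{thm:L}(2), take $s\in\NL$. Choose a line bundle $\mathcal M$ on $X_s$ whose class has a nonzero component in $V_s$. Let $\mathcal C$ be an irreducible component of the moduli space through the stable Higgs bundle $\pi_{s*}\mathcal M$.

The part of $\mathcal C$ lying over the smooth spectral surfaces is connected. On it, the variable component of the first Chern class of the spectral sheaf is a flat section, so it never vanishes. This part therefore maps into $\NL$. By Lemma \ref{lem:lef}(2), $\NL$ is a countable union of proper subvarieties. Hence $\mathcal C$ is non-dominant, and $s\in h(\mathcal C)$. Since $\NL$ is dense, the second assertion follows.
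\end{proof}

\begin{remark}
The same open set controls the twisted Higgs sheaves of the $\mathrm{SU}(r)/\Z_r$ theory. An $\alpha$-twisted Higgs sheaf of rank $r$ with characteristic polynomial $s\in U$ is a $\pi_s^*\alpha$-twisted sheaf of rank one on $X_s$. So $\pi_s^*\alpha=0$, and then $\alpha=0$ by Theorem \ref{thm:VW}(1). Thus, for all nonzero $\alpha\in\Br(X)$ and all Chern classes, the Hitchin image lies in the fixed closed set $\mathbf A\setminus U$.
\end{remark}

\begin{thebibliography}{BKU2}

\bibitem[An]{An} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992).

\bibitem[BD]{BD} F.~Barroero and G.~Dill, Distinguished categories and the Zilber--Pink conjecture, arXiv preprint, 2021.

\bibitem[BKT]{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman, Tame topology of arithmetic quotients and algebraicity of Hodge loci, \emph{J. Amer. Math. Soc.} 33 (2020).

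\bibitem[BKU]{BKU} G.~Baldi, B.~Klingler and E.~Ullmo, On the distribution of the Hodge locus, \emph{Invent. Math.} 235 (2024).

\bibitem[BKU2]{BKU2} G.~Baldi, B.~Klingler and E.~Ullmo, Non-density of the exceptional components of the Noether--Lefschetz locus, \emph{Int. Math. Res. Not.} (2024).

\bibitem[BT]{BT} B.~Bakker and J.~Tsimerman, The Ax--Schanuel conjecture for variations of Hodge structures, \emph{Invent. Math.} 217 (2019).

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, On the locus of Hodge classes, \emph{J. Amer. Math. Soc.} 8 (1995).

\bibitem[CHM]{CHM} C.~Ciliberto, J.~Harris and R.~Miranda, General components of the Noether--Lefschetz locus and their density in the space of all surfaces, \emph{Math. Ann.} 282 (1988).

\bibitem[CT]{CT} A.~Cadoret and A.~Tamagawa, A uniform open image theorem for $\ell$-adic representations, II, \emph{Duke Math. J.} 162 (2013).

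\bibitem[Del]{Del} P.~Deligne, La conjecture de Weil, II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994).

\bibitem[ES]{ES} S.~Eterovi\'c and T.~Scanlon, Likely intersections, arXiv preprint, 2022.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[Gr]{Gr} M.~Green, The period map for hypersurface sections of high degree of an arbitrary variety, \emph{Compositio Math.} 55 (1985).

\bibitem[HP]{HP} P.~Habegger and J.~Pila, O-minimality and certain atypical intersections, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem[KU]{KU} N.~Khelifa and D.~Urbanik, Existence and density of typical Hodge loci, arXiv preprint, 2023.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

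\bibitem[MP]{MP} D.~Maulik and B.~Poonen, N\'eron--Severi groups under specialization, \emph{Duke Math. J.} 161 (2012).

\bibitem[PS]{PS} J.~Pila and T.~Scanlon, Effective transcendental Zilber--Pink for variations of Hodge structures, arXiv preprint, 2021.

\bibitem[RS]{RS} G.~V.~Ravindra and V.~Srinivas, The Noether--Lefschetz theorem for the divisor class group, \emph{J. Algebra} 322 (2009).

\bibitem[SW]{SW} X.~Su and B.~Wang, Picard groups of spectral varieties and moduli of Higgs sheaves, arXiv preprint, September 2024. See also their earlier paper arXiv:2109.09989.

\bibitem[TT]{TT} Y.~Tanaka and R.~P.~Thomas, Vafa--Witten invariants for projective surfaces I: stable case, \emph{J. Algebraic Geom.} 29 (2020).

\bibitem[Voi]{Voi} C.~Voisin, On integral Hodge classes on uniruled or Calabi--Yau threefolds, \emph{Adv. Stud. Pure Math.} 45 (2006).

\bibitem[Wah]{Wahl} J.~Wahl, A cohomological characterization of $\mathbb P^n$, \emph{Invent. Math.} 72 (1983).

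\end{thebibliography}

\end{document}
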